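\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Character Paths in H\"older Norms]{The Limiting Distribution of Character Sums in H\"older Norms and to General Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain showed that the paths traced by character sums modulo a prime converge in law, in the uniform norm, to a random Fourier series. We prove convergence in the $\alpha$-H\"older norm for every $\alpha<1/3$, passing the exponent $1/4$ given by fourth moments. The main step is a bound for the sixth moment of character sums over moving intervals, which holds for every prime and every length and is sharp up to a logarithm. We also remove the hypothesis that the modulus is prime: we find all the limit laws for primitive characters to arbitrary moduli, and prove convergence in $\rho$-variation in the optimal range $\rho>2$.
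\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character of modulus $q\geq3$, and put
\[
S_\chi(t)\coloneqq\frac1{\sqrt q}\sum_{1\leq n\leq qt}\chi(n),\qquad
\Sigma_\chi(x,h)\coloneqq\sum_{x<n\leq x+h}\chi(n).
\]
Such characters exist exactly when $q\not\equiv2\pmod4$, which we assume throughout. We are interested in the shape of $S_\chi$ for a random character $\chi$, on all scales at once.

For prime $q$, Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK} found the limiting distribution of $\max_t|S_\chi(t)|$. Hussain \cite{H}, answering a question of Kowalski and Sawin \cite{KS}, then found the limiting distribution of the whole path in $C([0,1])$, and asked what happens for composite $q$. The uniform norm does not see sums of size $o(\sqrt q)$, so her theorem says little about short intervals. For random walks with bounded independent steps, the missing information is supplied by Lamperti's invariance principle in H\"older norms \cite{Lam}. Our aims are to prove a theorem of that kind for characters, and to treat all moduli.

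\begin{definition}
The character path $f_\chi$ is the continuous function of period $1$ that equals $S_\chi$ at $0,1/q,\dots,1$ and is linear in between. We write $\cF_{q,\pm}$ for the random path $f_\chi$, where $\chi$ is uniform among the primitive characters modulo $q$ with $\chi(-1)=\pm1$.
\end{definition}

The limit depends on which small primes divide the modulus.

\begin{definition}
Let $\cP$ be a set of primes.
\begin{enumerate}
\item A sequence of moduli $q\to\infty$ has \emph{type} $\cP$ if each $p\in\cP$ divides all but finitely many terms, and each prime $p\notin\cP$ divides only finitely many.
\item Let $\eta$ and $X_p$, for $p\notin\cP$, be independent and uniform on the unit circle, and let $X_p=0$ for $p\in\cP$. Extend $X_n$ completely multiplicatively to $n\geq1$, put $X_{-n}=\pm X_n$, and set
\[
F_{\cP,\pm}(t)\coloneqq\frac{\eta}{2\pi}\sum_{n\neq0}\frac{X_n}{n}\big(1-e(nt)\big).
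\]
\end{enumerate}
\end{definition}

Every sequence $q\to\infty$ has a subsequence with a type. The primes have type $\emptyset$, and Hussain's theorem states that along the primes $\cF_{q,\pm}$ converges weakly to $F_{\emptyset,\pm}$ in $C([0,1])$.

We use three stronger norms on continuous functions $f:[0,1]\to\mathbb C$ with $f(0)=0$:
\begin{gather*}
H_\alpha(f)\coloneqq\sup_{t\neq u}\frac{|f(t)-f(u)|}{|t-u|^\alpha},\qquad
V_\rho(f)\coloneqq\sup_{t_0<\dots<t_r}\Big(\sum_{i=1}^r|f(t_i)-f(t_{i-1})|^\rho\Big)^{1/\rho},\\
\|f\|_{s,k}\coloneqq\Big(\int_0^1\!\!\int_0^1\frac{|f(t)-f(u)|^k}{|t-u|^{1+sk}}\,dt\,du\Big)^{1/k}.
\end{gather*}
For $1/k<s<1$, the functions with $\|f\|_{s,k}<\infty$ form a separable Banach space $W^{s,k}$, and by \cite[Corollaries A.2 and A.3]{FV},
\begin{equation}\label{eq:embed}
H_{s-1/k}(f)+V_{1/s}(f)\ll_{s,k}\|f\|_{s,k}.
\end{equation}

\begin{theorem}\label{thm:main}
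Fix a sign and $1/4<s<1/2$, and let $q\to\infty$ along a sequence of type $\cP$.
\begin{enumerate}
\item $\cF_{q,\pm}$ converges weakly to $F_{\cP,\pm}$ in $W^{s,4}$.
\item If the moduli are prime, then it converges weakly in $W^{s,6}$. The same is true if they lie in a certain fixed set $\mathcal Q$ of integers of density one.
\end{enumerate}
In particular,
\[
\lim_{q\to\infty}\E\,\psi(\cF_{q,\pm})=\E\,\psi(F_{\cP,\pm})
\]
for every bounded map $\psi$ that is continuous for $V_\rho$ with some $\rho>2$, or for $H_\alpha$ with some $\alpha<1/4$. In case (2), every $\alpha<1/3$ is allowed.

Conversely, if a sequence $q\to\infty$ has no type, then $\cF_{q,\pm}$ does not converge weakly even in $C([0,1])$.
\end{theorem}

The ranges $s<1/2$ and $\rho>2$ are best possible, by Proposition \ref{prop:sharp}. The arithmetic content of part (2) is the following estimate. Put
\[
\cL(y)\coloneqq\log\big(2+\min(y,q/y)\big).
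\]

\begin{theorem}\label{thm:sixth}
For every odd prime $q$ and every integer $1\leq h\leq q$,
\begin{equation}\label{eq:sixth}
\frac1{q(q-2)}\sum_{\chi\neq\chi_0}\ \sum_{x\bmod q}|\Sigma_\chi(x,h)|^6\ll h^3\cL(h).
\end{equation}
Moreover, for $C\geq1$, all but $O(q/C^6)$ characters $\chi$ modulo $q$ satisfy
\begin{equation}\label{eq:allintervals}
|\Sigma_\chi(x,h)|\leq C\,q^{1/6}(h\log q)^{1/3}\qquad\text{for all integers $x$ and $h\geq1$.}
\end{equation}
The implied constants are absolute.
\end{theorem}

The mean of $|\Sigma_\chi(x,h)|^2$ over $x$ is $h(1-h/q)$. So for $h\leq q/2$ the left side of \eqref{eq:sixth} is at least $h^3/8$, and only the logarithm could be improved.

\subsection{Proof Outline}
Section \ref{s:F} constructs $F_{\cP,\pm}$ and determines its regularity. Section \ref{s:coeff} shows that any finite set of Fourier coefficients of $\cF_{q,\pm}$ has the right limiting law. The high frequencies are controlled by the moment bounds of Section \ref{s:moments}, and Section \ref{s:end} puts these parts together.

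The new idea is in Section \ref{s:triples}. We bound the sixth moment by the sum of the sixth powers of the singular values of the matrix $(\chi(a-b))_{a,b}$. A classical identity turns the average of this sum over $\chi$ into the number of collinear triples among the points $(a+b,ab)\in\mathbb F_q^2$. The principal character accounts for the expected number of triples. The excess is bounded by the Szemer\'edi--Trotter theorem over prime fields, recently proved by Lewko \cite{Lew} and independently by Miao and Xie \cite{MX}.

\begin{remark}
For prime $q$, the fourth moment estimates of Hussain \cite[Section 4]{H} and of Ayyad, Cochrane and Zheng \cite{ACZ} already lead to part (1) of Theorem \ref{thm:main}, and so to the H\"older exponents $\alpha<1/4$. Up to a factor $q^\epsilon$, the bound \eqref{eq:sixth} is elementary for $h\leq q^{1/3}$, and follows from Cochrane and Zheng \cite{CZ} for $h\geq q^{2/3}$. We know of no earlier bound of this strength between these ranges. At $h\asymp q^{1/2}$, Burgess \cite{Bur} gives $\max_x|\Sigma_\chi(x,h)|\ll q^{7/16+\epsilon}$ for every $\chi\neq\chi_0$. For almost all $\chi$, the fourth moment gives $q^{3/8+\epsilon}$, while \eqref{eq:allintervals} gives $q^{1/3+\epsilon}$.
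\end{remark}

\begin{remark}
Among related results, Hussain and Lamzouri \cite{HL} treat Legendre paths in the uniform norm, and Dong, Feng and Wang \cite{DFW} prove convergence in variation norms for reparametrised partial sums of $n^{it}$. Harper \cite{Har} studies the moments of $\Sigma_\chi(x,h)$ for almost all $\chi$ when $h=q^{1-o(1)}$.
\end{remark}

\begin{remark}
The limit is H\"older continuous of every order $\alpha<1/2$, and we expect convergence in this whole range. We do not prove it for $1/3\leq\alpha<1/2$, nor for $\alpha\geq1/4$ along arbitrary moduli. Our approach would need sharp moments of order $k>6$. These would give $\sum_{N\leq n<2N}\chi(n)e(nt)\ll(qN)^{1/k}N^{1/2+\epsilon}$ for \emph{every} $\chi\neq\chi_0$ and every $t$. Already for $k=8$ and $N\asymp q^{2/5}$ this is $q^{3/8+\epsilon}$, which is below Burgess's bound $q^{17/45+\epsilon}$.
\end{remark}

\subsection*{Notation}
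We write $e(x)=e^{2\pi ix}$, and $\tau(\chi)$ for the Gauss sum. The functions $d$, $d_3$ and $\omega$ count divisors, factorisations into three factors, and distinct prime factors. The average over all primitive characters modulo $q$ is $\E_q$. Their number is
\[
\phi^*(q)=q\prod_{p\|q}\Big(1-\frac2p\Big)\prod_{p^2|q}\Big(1-\frac1p\Big)^2\geq\frac{q}{4^{\omega(q)}}\gg_\epsilon q^{1-\epsilon}.
\]
The norm of $L^k([0,1])$ is $\|\cdot\|_k$. The letters $N$ and $K$ always range over $1,2,4,\dots$. For $f$ of period $1$ we put $\Delta_\delta f(t)=f(t+\delta)-f(t)$ and
\[
\Pi_Nf(t)=\sum_{N\leq|n|<2N}\widehat f(n)e(nt),\qquad
T_Kf(t)=\sum_{0<|n|<K}\widehat f(n)\big(e(nt)-1\big).
\]
The small number $\epsilon>0$ may change from line to line. Implied constants may depend on $\epsilon$, $s$ and $k$, but never on $q$.

\section{Properties of $F_{\cP,\pm}$}\label{s:F}

We start with some standard facts on trigonometric polynomials (see \cite{Zyg}). If $P$ has degree at most $2N$, Bernstein's inequality says that $\|P'\|_k\leq4\pi N\|P\|_k$ for $1\leq k\leq\infty$. In particular $|P|\geq\|P\|_\infty/2$ on an interval of length $\gg1/N$. Therefore
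\begin{equation}\label{eq:bern}
\|\Delta_\delta P\|_k\ll\min(1,N\delta)\|P\|_k,\qquad\|P\|_\infty\ll N^{1/k}\|P\|_k.
\end{equation}
Integrating the $k$th power of the first bound against $\delta^{-1-sk}\,d\delta$ gives $\|P-P(0)\|_{s,k}\ll N^s\|P\|_k$. It follows that for $K<K'$,
\begin{equation}\label{eq:tail}
\|T_{K'}f-T_Kf\|_{s,k}\ll\sum_{N\geq K}N^s\|\Pi_Nf\|_k.
\end{equation}

By M.~Riesz's theorem, the projections onto intervals of frequencies are uniformly bounded on $L^k$ for $1<k<\infty$. Hence, by partial summation, any finitely supported multiplier $\lambda:\mathbb Z\to\mathbb C$ satisfies
\begin{equation}\label{eq:riesz}
\Big\|\sum_n\lambda(n)\widehat g(n)e(nt)\Big\|_k\ll\|g\|_k\sum_n|\lambda(n+1)-\lambda(n)|.
\end{equation}
We call the last sum the variation of $\lambda$.

Write $F=F_{\cP,\pm}$, and define $\Pi_NF$ and $T_KF$ using the coefficients $\widehat F(n)=-\eta X_n/(2\pi n)$.

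\begin{proposition}\label{prop:F}
Let $k\geq4$ be even and $1/k<s<1/2$. Almost surely $T_KF$ converges in $W^{s,k}$ as $K\to\infty$. We take its limit as the definition of $F$. Then
\[
\E\|F-T_KF\|_{s,k}\ll K^{s-1/2+\epsilon}.
\]
\end{proposition}

\begin{proof}
Let $k=2j$. For positive integers $m\neq n$ we have $\E X_m\overline{X_n}=0$. So, for every $t$, the divisor bound gives
\[
\E\Big|\sum_{N\leq n<2N}\frac{X_n}ne(nt)\Big|^{2j}
\leq\frac{\#\{n_i<2N:\ n_1\cdots n_j=n_{j+1}\cdots n_{2j}\}}{N^{2j}}\ll N^{-j+\epsilon}.
\]
The negative frequencies give the same sum at $-t$, up to sign. Thus $\E\|\Pi_NF\|_k\ll N^{-1/2+\epsilon}$, and both claims follow from \eqref{eq:tail}.
\end{proof}

By \eqref{eq:embed} the convergence is uniform, and $H_\alpha(F)<\infty$ almost surely for all $\alpha<1/2$. A continuous function is determined by its value at $0$ and its nonconstant Fourier coefficients, so for $\cP=\emptyset$ we recover the process of \cite{H}. Next we show that nothing survives at the endpoint.

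\begin{proposition}\label{prop:sharp}
Let $F=F_{\emptyset,\pm}$. Almost surely $\|F\|_{1/2,k}=\infty$ for all $k\geq2$. There is a bounded map $\psi$, Lipschitz for both $V_2$ and $H_{1/2}$, such that $\psi(F)=1$ almost surely and $\psi(f_\chi)=0$ for every $\chi$.
\end{proposition}

\begin{proof}
For $0<\delta<1$, Parseval's identity gives
\[
\|\Delta_\delta F\|_2^2=\sum_{n\neq0}\frac{|e(n\delta)-1|^2}{4\pi^2n^2}=\delta(1-\delta).
\]
As $F$ is continuous, $\int_0^{1-\delta}|\Delta_\delta F|^2\sim\delta$ when $\delta\to0$. By H\"older's inequality, $\int_0^{1-\delta}|\Delta_\delta F|^k\gg\delta^{k/2}$ for small $\delta$, which proves the first claim.

Now let
\[
\nu(f)=\limsup_{\delta\to0}\Big(\frac1\delta\int_0^{1-\delta}|\Delta_\delta f(t)|^2\,dt\Big)^{1/2}.
\]
This satisfies the triangle inequality and vanishes on Lipschitz functions, and $\nu(F)=1$. Writing $t=u+i\delta$ with $0\leq u<\delta$ and summing over $i$ first shows that $\nu(f)\leq V_2(f)\leq H_{1/2}(f)$. So we can take $\psi=\min(1,\nu)$.
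\end{proof}

\section{Convergence of the Fourier Coefficients of $\cF_q$}\label{s:coeff}

\begin{theorem}\label{thm:coeff}
Fix $K$, and let $q\to\infty$ along a sequence of type $\cP$. Then $T_K\cF_{q,\pm}$ converges in law to $T_KF_{\cP,\pm}$ in the space of trigonometric polynomials of degree less than $K$.
\end{theorem}

We first compute the coefficients exactly. On $((j-1)/q,j/q)$ we have $f_\chi'=\sqrt q\,\chi(j)$. Since $\chi$ is primitive, $\sum_{j\bmod q}\chi(j)e(-nj/q)=\overline\chi(-n)\tau(\chi)$ for every $n$. Hence, for $n\neq0$,
\begin{equation}\label{eq:coeff}
\widehat{f_\chi}(n)=-\frac{\eta_\chi\overline\chi(n)}{2\pi n}\,w\Big(\frac nq\Big),\quad\text{where}\quad
\eta_\chi\coloneqq\frac{i\chi(-1)\tau(\chi)}{\sqrt q},\quad w(y)\coloneqq\int_0^1e(yv)\,dv.
\end{equation}
Here $|\eta_\chi|=1$, $w(0)=1$, $|w'|\leq\pi$ and $|w(y)|\leq\min(1,1/|y|)$. In particular the Fourier series of $f_\chi$ converges absolutely, and $T_Kf_\chi\to f_\chi$ uniformly as $K\to\infty$.

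When $(mn,q)=1$, the sum of $\chi(m)\overline\chi(n)$ over primitive $\chi$ is $\sum_{r|(q,m-n)}\phi(r)\mu(q/r)$ \cite[Chapter 3]{IK}. So for all integers $m$ and $n$,
\begin{equation}\label{eq:orth}
|\E_q\,\chi(m)\overline\chi(n)|\leq\frac{(q,m-n)}{\phi^*(q)}.
\end{equation}
We also need the Gauss sum to be asymptotically independent of the values of $\chi$. The prime case below is the argument used in \cite{H}, and the prime power case uses the usual stationary phase method (compare \cite[Chapter 12]{IK}).

\begin{lemma}\label{lem:gauss}
For fixed $j\geq1$, we have $\E_q\,(\tau(\chi)/\sqrt q)^j\chi(a)\to0$ as $q\to\infty$, uniformly for $(a,q)=1$.
\end{lemma}

\begin{proof}
Write $q=q'q''$, where $q'$ is the largest prime power dividing $q$, so that $q'\to\infty$. If $\chi=\chi'\chi''$ is the corresponding factorisation, then
\[
\tau(\chi)=\chi'(q'')\chi''(q')\tau(\chi')\tau(\chi'').
\]
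Fixing $\chi''$ and replacing $a$ by $a(q'')^j$, we reduce to the case $q=p^b$.

If $b=1$, orthogonality and Deligne's bound for hyper-Kloosterman sums \cite{Del} give
\[
\Big|\sum_{\chi\bmod p}\tau(\chi)^j\chi(a)\Big|
=(p-1)\Big|\sum_{ax_1\cdots x_j\equiv1}e\Big(\frac{x_1+\dots+x_j}p\Big)\Big|\leq(p-1)\,jp^{(j-1)/2}.
\]
Since $\tau(\chi_0)=-1$, our average is $O(jp^{-1/2})$.

If $b\geq2$, let $c=\lfloor b/2\rfloor$. The map $y\mapsto1+p^{b-c}y$ embeds the additive group $\mathbb Z/p^c\mathbb Z$ in the units modulo $q$. So $\chi(1+p^{b-c}y)=e(-u_\chi y/p^c)$ for some $u_\chi$ modulo $p^c$. The map $\chi\mapsto u_\chi$ is a surjective homomorphism, and $\chi$ is primitive exactly when $p\nmid u_\chi$. Thus for a random primitive $\chi$, the class $u_\chi$ is a uniformly random unit.

In $\tau(\chi)=\sum_x\chi(x)e(x/q)$, replace $x$ by $x(1+p^{b-c}y)$ and average over $y$. This gives
\[
\tau(\chi)=\sum_{\substack{x\bmod q\\x\equiv u_\chi\ (p^c)}}\chi(x)e(x/q).
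\]
For any character $\theta$ modulo $p^c$ we have $u_{\chi\theta}=u_\chi$, because $c\leq b-c$. So $\chi\theta$ is primitive, and $\tau(\chi\theta)=\theta(u_\chi)\tau(\chi)$. Replacing $\chi$ by $\chi\theta$ and averaging over $\theta$, we bound our average by the probability that $au_\chi^j\equiv1\pmod{p^c}$. This is at most $2j/\phi(p^c)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Let $p_1,\dots,p_r$ be the primes below $K$ that are not in $\cP$. For large $q$ in the sequence, these are exactly the primes below $K$ that do not divide $q$. For a uniformly random primitive $\chi$, consider
\[
\big(\tau(\chi)/\sqrt q,\ \chi(-1),\ \chi(p_1),\dots,\chi(p_r)\big)\in S^1\times\{\pm1\}\times(S^1)^r.
\]
A nontrivial character of this group takes the value $(\tau(\chi)/\sqrt q)^j\chi(m)\overline\chi(n)$, for fixed integers $j,m,n$ with $(mn,q)=1$ and with $j\neq0$ or $m\neq n$. Its mean tends to zero. For $j\neq0$ this is Lemma \ref{lem:gauss} or its conjugate, and for $j=0$ it follows from \eqref{eq:orth}.

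By Weyl's criterion the vector becomes equidistributed. In particular each parity has probability tending to $1/2$. Given the parity, $(\eta_\chi,(\overline\chi(n))_{0<|n|<K})$ converges in law to $(\eta,(X_n)_{0<|n|<K})$. The theorem now follows from \eqref{eq:coeff}, since $w(n/q)\to1$.
\end{proof}

\section{Bounding the Moments}\label{s:moments}

This section proves the following bounds for the high frequencies, and deduces Theorem \ref{thm:sixth}.

\begin{proposition}\label{prop:blocks}
There is a set $\mathcal Q$ of integers of density one such that, for every $N$,
\begin{enumerate}
\item $\E_q\|\Pi_Nf_\chi\|_4^4\ll N^{-2+\epsilon}$ for every modulus $q$;
\item $\E_q\|\Pi_Nf_\chi\|_6^6\ll N^{-3}\cL(N)$ for every odd prime $q$;
\item $\E_q\|\Pi_Nf_\chi\|_6^6\ll N^{-3+\epsilon}$ for every modulus $q\in\mathcal Q$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to Short Polynomials}
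Apply \eqref{eq:riesz} to $g=f_\chi'$, with the multiplier $1/(2\pi in)$ on $N\leq|n|<2N$. As $|f_\chi'|\leq\sqrt q$, we obtain
\begin{equation}\label{eq:high}
\|\Pi_Nf_\chi\|_k\ll\sqrt q/N.
\end{equation}
This proves Proposition \ref{prop:blocks} when $N>q/4$, so for the rest of its proof we assume that $N\leq q/4$. Define
\[
D_{N,\chi}(t)\coloneqq\sum_{N\leq n<2N}\overline\chi(n)e(nt),\qquad M_{q,k}(N)\coloneqq\E_q\|D_{N,\chi}\|_k^k.
\]
The multipliers $w(\pm n/q)/n$ on $N\leq n<2N$ have variation $O(1/N)$. Treating positive and negative frequencies separately, we deduce from \eqref{eq:coeff} and \eqref{eq:riesz} that
\begin{equation}\label{eq:reduce}
\E_q\|\Pi_Nf_\chi\|_k^k\ll N^{-k}M_{q,k}(N).
\end{equation}

\subsection{The Fourth Moment for All Moduli}

\begin{proof}[Proof of Proposition \ref{prop:blocks}(1)]
We have
\[
M_{q,4}(N)=\sum_{\substack{N\leq n_i<2N\\n_1+n_2=n_3+n_4}}\E_q\,\overline\chi(n_1n_2)\chi(n_3n_4).
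\]
Write $n_3=n_1+h_1$ and $n_4=n_1+h_2$, so that $n_3n_4-n_1n_2=h_1h_2$. There are $O(N^2)$ terms with $h_1h_2=0$. For the others we use \eqref{eq:orth}, the inequality $(q,h_1h_2)\leq(q,h_1)(q,h_2)$, and
\begin{equation}\label{eq:gcd}
\sum_{1\leq h\leq H}(q,h)\leq\sum_{r|q}r\lfloor H/r\rfloor\leq Hd(q).
\end{equation}
Since $N\leq q$, this gives
\[
M_{q,4}(N)\ll N^2+\frac{N^3d(q)^2}{\phi^*(q)}\ll N^2+N^3q^{-1+\epsilon}\ll N^{2+\epsilon}.
\]
Now apply \eqref{eq:reduce}.
\end{proof}

\subsection{Counting Collinear Triples}\label{s:triples}
In this subsection and the next, $q$ is an odd prime. We quote the incidence theorem in Lewko's form.

\begin{theorem}[{\cite[Theorem 1]{Lew}}]\label{thm:ST}
The number of incidences between $m$ points and $n$ lines in $\mathbb F_q^2$ is at most
\[
3(mn)^{2/3}+m+n+\frac{mn}q.
\]
\end{theorem}

From it we derive an estimate for arbitrary subsets of $\mathbb F_q$.

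\begin{theorem}\label{thm:matrix}
Let $A\subseteq\mathbb F_q$ have $L\geq1$ elements, and let $B_\chi$ be the matrix $(\chi(a-b))_{a,b\in A}$. Then
\[
\E_q\tr\big((B_\chi B_\chi^*)^3\big)\ll L^4\cL(L).
\]
\end{theorem}

We need to count collinear triples with the exact main term. For this we combine the incidence bound with the variance of the number of points on a line. This device was used for Cartesian products by Murphy, Petridis, Roche-Newton, Rudnev and Shkredov \cite{MPRRS}.

\begin{lemma}\label{lem:triples}
Let $Y\subseteq\mathbb F_q^2$ have $m$ points, where $1\leq m\leq L^2$, and suppose that no line contains more than $L$ of them. Let $\mathcal T$ be the number of triples in $Y^3$ that lie on a common line, repeated points being allowed. Then
\[
\mathcal T\leq\frac{m^3}{q-1}+O\big(L^4\cL(L)\big).
\]
\end{lemma}

\begin{proof}
For each of the $q(q+1)$ lines $\ell$, put $r_\ell=|Y\cap\ell|$ and $\xi_\ell=r_\ell-\bar r$, where $\bar r=m/q$. A point lies on $q+1$ lines and two distinct points lie on one. Hence
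\[
\sum_\ell r_\ell=(q+1)m,\qquad\sum_\ell r_\ell^2=m^2+qm,\qquad\sum_\ell r_\ell^3=\mathcal T+qm.
\]
The first two identities give $\sum_\ell\xi_\ell=0$ and $\sum_\ell\xi_\ell^2=qm-m^2/q\leq qm$. Expanding the third, and using $(q+1)/q^2\leq1/(q-1)$, we find that
\begin{equation}\label{eq:expand}
\begin{aligned}
\mathcal T&=q(q+1)\bar r^3+3\bar r\sum_\ell\xi_\ell^2+\sum_\ell\xi_\ell^3-qm\\
&\leq\frac{m^3}{q-1}+3m^2+\sum_\ell\xi_\ell^2(\xi_\ell-1).
\end{aligned}
\end{equation}
In the last sum, the terms with $r_\ell\leq1$ are not positive. The terms with $2\leq r_\ell<4\bar r$ contribute at most $3\bar r\sum_\ell\xi_\ell^2\leq3m^2$. The other terms have $r_\ell\geq R\coloneqq\max(2,4\bar r)$, and each is at most $r_\ell^3$.

For $y\geq R$, let $n$ be the number of lines with $r_\ell\geq y$. Since $1+\bar r\leq3y/4$, Theorem \ref{thm:ST} gives $yn/4\leq3(mn)^{2/3}+m$. Thus $n\ll m^2/y^3+m/y$. Summing over $y=2^iR\leq L$, we get
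\[
\sum_{r_\ell\geq R}r_\ell^3\ll m^2\log(2+L/R)+mL^2.
\]
Finally, $L/R\leq\min(L,Lq/m)\leq(L^2/m)\min(L,q/L)$. So the right side is at most
\[
m^2\cL(L)+m^2\log(L^2/m)+mL^2\ll L^4\cL(L).
\]
Inserting these bounds in \eqref{eq:expand} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Split $A$ into two parts $A_1$ and $A_2$ by tossing a fair coin for each element. Let $B_\chi'$ be the matrix obtained from $B_\chi$ by replacing the entries outside $A_1\times A_2$ by zero. The diagonal of $B_\chi$ vanishes, so the mean of $B_\chi'$ over all splittings is $B_\chi/4$. The function $B\mapsto\tr((BB^*)^3)$ is convex, being the sixth power of a Schatten norm. It is therefore enough to prove the bound for $B_\chi'$, for each fixed splitting into nonempty parts.

Expanding the trace along the cycle $a_1,b_2,a_3,b_1,a_2,b_3$ gives
\[
\tr\big((B_\chi'B_\chi'^*)^3\big)=\sum_{a_1,a_2,a_3\in A_1}\ \sum_{b_1,b_2,b_3\in A_2}\chi(U)\overline\chi(V),
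\]
where
\[
U=(a_1-b_2)(a_2-b_3)(a_3-b_1),\qquad V=(a_1-b_3)(a_2-b_1)(a_3-b_2).
\]
Both are nonzero, as $A_1$ and $A_2$ are disjoint. Put $\sigma_i=a_i+b_i$. Multiplying out, we have
\begin{equation}\label{eq:desargues}
\begin{aligned}
U-V&=a_1b_1(\sigma_3-\sigma_2)+a_2b_2(\sigma_1-\sigma_3)+a_3b_3(\sigma_2-\sigma_1)\\
&=\det\begin{pmatrix}1&a_1+b_1&a_1b_1\\1&a_2+b_2&a_2b_2\\1&a_3+b_3&a_3b_3\end{pmatrix}.
\end{aligned}
\end{equation}
(This identity links two classical forms of the condition, going back to Desargues, for three pairs of points to be in involution.) So $U=V$ exactly when the three points $(a_i+b_i,a_ib_i)$ are collinear.

Let $Y=\{(a+b,ab):a\in A_1,\ b\in A_2\}$. A point of $Y$ determines the set $\{a,b\}$, and hence the pair $(a,b)$. So $Y$ has $m=|A_1||A_2|\leq L^2$ points. The points of $Y$ on a given line satisfy an equation
\[
c_1ab+c_2(a+b)+c_3=0,\qquad(c_1,c_2)\neq(0,0).
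\]
Here $a$ determines $b$ unless $c_1a+c_2=0$, which holds for at most one $a$. So the line contains at most $|A_1|+|A_2|=L$ points of $Y$.

By orthogonality and \eqref{eq:desargues}, the traces for all $q-1$ characters add up to $(q-1)\mathcal T$. The principal character contributes exactly $m^3$. Therefore
\[
\E_q\tr\big((B_\chi'B_\chi'^*)^3\big)=\frac{q-1}{q-2}\Big(\mathcal T-\frac{m^3}{q-1}\Big),
\]
and Lemma \ref{lem:triples} completes the proof.
\end{proof}

\subsection{The Sixth Moment for Prime Moduli}

\begin{proof}[Proof of Proposition \ref{prop:blocks}(2)]
Take $L=4N\leq q$, $A=\{0,1,\dots,L-1\}$ and $B=B_{\overline\chi}$. For the unit vector $v_t=L^{-1/2}(e(-at))_{a\in A}$ we have
\[
G_\chi(t)\coloneqq\langle Bv_t,v_t\rangle=\sum_{|n|<L}\Big(1-\frac{|n|}L\Big)\overline\chi(n)e(nt).
\]
By Cauchy--Schwarz, and then Jensen's inequality in an eigenbasis of $BB^*$,
\[
|G_\chi(t)|^6\leq\langle BB^*v_t,v_t\rangle^3\leq\langle(BB^*)^3v_t,v_t\rangle.
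\]
The integral of the right side over $[0,1]$ is $L^{-1}\tr((BB^*)^3)$. So Theorem \ref{thm:matrix} gives $\E_q\|G_\chi\|_6^6\ll L^3\cL(L)$.

We obtain $D_{N,\chi}$ from $G_\chi$ by the multiplier $(1-n/L)^{-1}$ on $N\leq n<2N$, which has variation $O(1)$. Also, directly from the definition of $\cL$,
\begin{equation}\label{eq:slow}
\cL(y)\leq\cL(y')+|\log(y/y')|\qquad(y,y'>0).
\end{equation}
Hence $M_{q,6}(N)\ll N^3\cL(N)$ by \eqref{eq:riesz}, and the claim follows from \eqref{eq:reduce}.
\end{proof}

To return to sums over intervals, let $q$ be any modulus and $h\geq1$ an integer. The function $\Delta_{h/q}f_\chi$ equals $\Sigma_\chi(x,h)/\sqrt q$ at each point $x/q$, and is linear in between. Since $\int_0^1|(1-v)z_0+vz_1|^6\,dv\asymp|z_0|^6+|z_1|^6$ for complex $z_0,z_1$, we have
\begin{equation}\label{eq:discrete}
\|\Delta_{h/q}f_\chi\|_6^6\asymp q^{-4}\sum_{x\bmod q}|\Sigma_\chi(x,h)|^6.
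\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sixth}]
Put $\delta=h/q$. By Minkowski's inequality, \eqref{eq:bern} and Proposition \ref{prop:blocks}(2),
\[
\big(\E_q\|\Delta_\delta f_\chi\|_6^6\big)^{1/6}\ll\sum_N\min(1,N\delta)N^{-1/2}\cL(N)^{1/6}.
\]
As $\cL(1/\delta)=\cL(h)$, the bound \eqref{eq:slow} gives $\cL(N)\leq\cL(h)+|\log(N\delta)|$. So the sum is $O(\delta^{1/2}\cL(h)^{1/6})$. With \eqref{eq:discrete}, this proves \eqref{eq:sixth}.

Next let $Z_\chi=\sup_NN^{1/2}\|\Pi_Nf_\chi\|_6$. By Proposition \ref{prop:blocks}(2) and \eqref{eq:high},
\[
\E_qZ_\chi^6\ll\sum_{N\leq q}\cL(N)+\sum_{N>q}(q/N)^3\ll(\log q)^2.
\]
For every $\delta>0$, the two bounds in \eqref{eq:bern} give
\[
\|\Delta_\delta f_\chi\|_\infty\ll Z_\chi\sum_N\min(1,N\delta)N^{-1/3}\ll Z_\chi\delta^{1/3}.
\]
Thus $|\Sigma_\chi(x,h)|\ll Z_\chi q^{1/6}h^{1/3}$ for all $x$ and $h$, and \eqref{eq:allintervals} follows from Markov's inequality.
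\end{proof}

\subsection{The Sixth Moment for Almost All Moduli}
Theorem \ref{thm:ST} does not apply to composite moduli. If we may discard some moduli, the large sieve can take its place.

\begin{proof}[Proof of Proposition \ref{prop:blocks}(3)]
We can write $D_{N,\chi}(t)^3=\sum_{n<8N^3}c_n(t)\overline\chi(n)$, where $c_n(t)$ does not depend on $\chi$ or $q$, and $|c_n(t)|\leq d_3(n)$. There are three ranges.

First let $N\leq q^{1/3}$. Then \eqref{eq:orth} and \eqref{eq:gcd} give, for every modulus,
\[
M_{q,6}(N)\ll N^\epsilon\big(N^3+N^6d(q)/\phi^*(q)\big)\ll N^{3+\epsilon},
\]
which suffices by \eqref{eq:reduce}.

Next let $q^{1/3}<N\leq q^{2/3}$. The large sieve \cite[Theorem 7.13]{IK} implies that
\[
\sum_{q\leq Q}\phi^*(q)\,\E_q\Big|\sum_{n\leq y}c_n\overline\chi(n)\Big|^2\leq(Q^2+y)\sum_{n\leq y}|c_n|^2.
\]
Since $\sum_{n\leq y}d_3(n)^2\ll y(\log2y)^8$, we obtain
\[
\sum_{Q/2<q\leq Q}\Big(\phi^*(q)\sum_{N\leq Q^{2/3}}N^{-3}M_{q,6}(N)\Big)\ll Q^2(\log Q)^9.
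\]
For each power of two $Q$, discard the $O(Q/\log Q)$ moduli for which the bracket exceeds $Q(\log Q)^{10}$. For the others $M_{q,6}(N)\ll q^\epsilon N^3$, which suffices because $N>q^{1/3}$.

Finally let $q^{2/3}<N\leq q/4$. Write $q=q_1q_2$, where $q_1=\prod_{p\|q}p$ and $q_2$ is powerful, and discard the moduli with $q_2>\log q$. These have density zero, since the reciprocals of the powerful numbers have a finite sum. Let $\mathcal Q$ be the set of integers that have not been discarded.

Put $h=\lfloor q/(4N)\rfloor\leq q^{1/3}$. On $N\leq|n|<2N$ we have $1/8\leq|n|h/q\leq1/2$, so the multiplier $(e(nh/q)-1)^{-1}$ has variation $O(1)$ there. We apply \eqref{eq:riesz} and \eqref{eq:discrete}, and then extend the sum to all characters modulo $q$. This gives
\[
\E_q\|\Pi_Nf_\chi\|_6^6\ll\E_q\|\Delta_{h/q}f_\chi\|_6^6\ll\frac{\phi(q)}{q^4\phi^*(q)}\,J,
\]
where $J$ counts the solutions of
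\[
\prod_{i=1}^3(x+a_i)\equiv\prod_{i=1}^3(x+b_i)\pmod q,\qquad x\bmod q,\quad1\leq a_i,b_i\leq h.
\]
Given the $a_i$ and $b_i$, let $r$ be the product of the primes $p\mid q_1$ modulo which the two sides are the same polynomial in $x$. Modulo any other $p\mid q_1$ there are at most two roots, so there are at most $2^{\omega(q)}rq_2$ values of $x$. Modulo each $p\mid r$ the $b_i$ are a permutation of the $a_i$. So, given $r$ and the $a_i$, there are at most $6^{\omega(q)}(1+h/r)^3$ choices for the $b_i$. Therefore
\[
J\leq12^{\omega(q)}q_2h^3\sum_{r|q_1}r(1+h/r)^3\ll q^\epsilon h^3(q+h^3)\ll q^{1+\epsilon}h^3.
\]
Hence $\E_q\|\Pi_Nf_\chi\|_6^6\ll q^\epsilon(h/q)^3\ll N^{-3+\epsilon}$.
\end{proof}

\section{Convergence of the Sequence of Distributions}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=4$ in case (1) and $k=6$ in case (2), and write $F=F_{\cP,\pm}$. Since $\cL(N)\leq\log(2+N)$, Proposition \ref{prop:blocks} gives $\E_q\|\Pi_Nf_\chi\|_k\ll N^{-1/2+\epsilon}$, uniformly along our sequence. For large $q$, each parity contains at least a third of the primitive characters, so the same bound holds for $\cF_{q,\pm}$. By \eqref{eq:tail} and Proposition \ref{prop:F},
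\[
\E\|\cF_{q,\pm}-T_K\cF_{q,\pm}\|_{s,k}+\E\|F-T_KF\|_{s,k}\ll K^{s-1/2+\epsilon},
\]
where we fix $\epsilon<1/2-s$.

Let $\psi:W^{s,k}\to\mathbb C$ be bounded and $1$-Lipschitz. For fixed $K$, Theorem \ref{thm:coeff} shows that $\E\,\psi(T_K\cF_{q,\pm})\to\E\,\psi(T_KF)$. Therefore
\[
\limsup_{q\to\infty}\big|\E\,\psi(\cF_{q,\pm})-\E\,\psi(F)\big|\ll K^{s-1/2+\epsilon}.
\]
Now let $K\to\infty$. Bounded Lipschitz maps determine weak convergence, so $\cF_{q,\pm}$ converges weakly to $F$ in $W^{s,k}$. The statements on $V_\rho$ and $H_\alpha$ follow from \eqref{eq:embed} on taking $s$ close to $1/2$.

For the converse, fix a prime $p$. The map $f\mapsto\min(1,|\widehat f(p)|)$ is bounded and continuous on $C([0,1])$. By \eqref{eq:coeff}, its value at $f_\chi$ is $0$ if $p\mid q$, and $(1+o(1))/(2\pi p)$ otherwise. So if $\cF_{q,\pm}$ converges weakly in $C([0,1])$, then $p$ divides either all large terms of the sequence or none of them. As this holds for every $p$, the sequence has a type.
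\end{proof}

The same maps distinguish the laws of $F_{\cP,\pm}$ for different sets $\cP$. This answers Hussain's question on composite moduli, for primitive characters: her process $F_{\emptyset,\pm}$ is the limit exactly when the least prime factor of $q$ tends to infinity.

\end{document}
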